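\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Deformations of Singular Minimal Hypersurfaces by Conformal Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Wang proved that a nondegenerate minimal hypersurface with strictly stable and strictly minimizing isolated singularities survives every small perturbation of the metric. We give a short proof of this theorem.

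First, we construct one barrier function, whose level sets are strictly mean convex near the singular points. Second, we use it to enlarge the metric conformally away from the hypersurface, and show by a single blow-up argument that the hypersurface becomes the only solution of a min-max problem. The theorem then follows from classical min-max theory in a closed manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec_Intro}

A smooth closed minimal hypersurface without Jacobi fields can be followed under a change of metric by the implicit function theorem, see \cite{White91}. From dimension $7$ on, minimal hypersurfaces may be singular. A perturbation can then alter or remove the singularities, so the new hypersurface need not be a graph over the old one. For the following class of singularities, persistence was nevertheless established by Wang \cite{Wang20}.

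\begin{Def}
A singular point of a minimal hypersurface is \textbf{strongly isolated} if a tangent cone there has multiplicity one and is smooth away from its vertex.
\end{Def}

\begin{Thm}[{\cite[Theorem 1.2]{Wang20}}]\label{Thm_Main}
Let $(M^{n+1},g)$ be a closed oriented Riemannian manifold, $n\geq3$. Let $\Sigma\subset M$ be a two-sided, locally stable minimal hypersurface with optimal regularity, all of whose singular points are strongly isolated. Assume that
\begin{enumerate}
\item[(1)] $\Sigma$ is nondegenerate;
\item[(2)] all tangent cones at singular points are strictly minimizing;
\item[(3)] all tangent cones at singular points are strictly stable.
\end{enumerate}
Given $\epsilon>0$, one can find $\delta>0$ with the following property. Every smooth metric $g'$ with $\|g'-g\|_{C^4}\leq\delta$ admits a locally stable minimal hypersurface $\Sigma'$ with optimal regularity, contained in the $\epsilon$-neighborhood of $\Sigma$, such that $\bF(\Sigma',\Sigma)\leq\epsilon$.
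\end{Thm}

The terms are defined in section \ref{Sec_Prelim}. We obtain the last inequality both for varifolds and, after orienting $\Sigma'$, for currents.

The proof in \cite{Wang20} performs min-max inside a thin neighborhood of $\Sigma$, whose boundary acts as an obstacle. It relies on a min-max and regularity theory for the obstacle problem \cite{Wang22}. It also uses Green's functions and asymptotic rates for the Jacobi operator, growth estimates over chains of annuli, a weighted fixed point construction of exterior minimal graphs, and the regularity of almost minimizing currents. We know of no other proof. The recent perturbation theory of \cite{CarlottoLiWang26} keeps the singularities, and its hypotheses exclude singular hypersurfaces.

The purpose of this article is to prove theorem \ref{Thm_Main} without any of these tools. Two constructions replace them.

\medskip
\noindent\textbf{$\bullet$ A Barrier Function.}
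Assumptions (2) and (3) yield a function $h\geq0$, vanishing exactly on $\overline\Sigma$, whose level sets are strictly mean convex near the singular set. It is comparable to $\rho^{k-1}\dist(\cdot,\Sigma)$, where $\rho$ is the distance to the singular set and $k<n/2$. On a nearby minimal hypersurface, the maximum $m$ of $h$ must therefore be attained away from the singular points. This one observation bounds the height over $\Sigma$ by $Cm\rho^{1-k}$, and that is all the control near the singularities we need.

\medskip
\noindent\textbf{$\bullet$ Conformal Localization.}
In place of an obstacle we use the smooth metric $g_\eta=f_\eta^{2/n}g$, where $f_\eta=1$ on $\{h\leq\eta\}$ and $f_\eta=1+\eta^{-2}h^4$ on $\{h\geq2\eta\}$. For small $\eta$ we show that $\Sigma$ is the only $g_\eta$-stationary integral varifold in $M$ with mass $\scH^n(\Sigma)$, and that this mass is a min-max width of $g_\eta$. Widths depend continuously on the metric. So min-max solutions for $f_\eta^{2/n}g'$ approach $\Sigma$ as $g'\to g$, and eventually lie in the region where $f_\eta=1$.

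\medskip
\noindent\textbf{$\bullet$ Earlier Ideas.}
The plan of combining a min-max characterization of $\Sigma$ with rigidity at the level of its area is Wang's \cite{Wang20,Wang22}. So is the use of a growth exponent between the two indicial roots to make the area near the singular points negligible; see also \cite{Smale99}. The penalized mass and the degree argument below come from White \cite{White94}. Passing to normalized graphs is a standard device, as in \cite{Sharp17}, and so is confining a variational problem by changing the metric.

Our barrier is built from the Hardt--Simon foliation \cite{HardtSimon85}, and is modeled on the subcalibrating function $|x|^4-|y|^4$ of the Simons cone \cite{DePhilippisPaolini09}. Piecewise smooth barriers appear in \cite[Section 5]{Wang20}. Closest to lemma \ref{Lem_Cone} is the work of Niu \cite{Niu26}, who constructs continuous homogeneous subcalibrations for the same class of cones. We need one that is the normalized gradient of a function smooth across the cone, and we construct it directly.

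What we add is the use of a single function both as barrier and as conformal weight, and the resulting reduction to theorem \ref{Thm_Blowup}. No result proved in \cite{Wang20} is used.

\medskip
\paragraph{\textbf{Organization of the Article}}
Section \ref{Sec_Prelim} states the classical results we quote and proves one linear lemma. The barrier is constructed in section \ref{Sec_Barrier}. Section \ref{Sec_Blowup} contains the blow-up argument, from which section \ref{Sec_Rigid} derives the rigidity and the minimizing property of $\Sigma$. Theorem \ref{Thm_Main} is proved in section \ref{Sec_Proof}.

\section{Preliminaries}\label{Sec_Prelim}

A hypersurface is identified with its regular part. It has \textbf{optimal regularity} if its area is finite and its singular set is $\scH^{n-2}$-null. It is \textbf{locally stable} if it is stable near every point of $M$. For $\Sigma$ as in theorem \ref{Thm_Main}, with unit normal $\nu$, write
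\[
\cS:=\overline\Sigma\setminus\Sigma,\qquad \cA:=\scH^n(\Sigma),\qquad d:=\dist(\cdot,\overline\Sigma),\qquad \rho:=\min\{1,\dist(\cdot,\cS)\}.
\]
Geometric quantities on $M$ refer to $g$ unless another metric is named. The letters $c,C$ denote positive constants, which never depend on the index of a sequence. For a smooth function $h$ without critical points, let
\[
H[h]:=\dv\big(\nabla h/|\nabla h|\big)
\]
be the mean curvature of its level sets.

\subsection{Currents, varifolds and min-max}

Let $\cZ_n(M)$ be the space of integral $n$-cycles, $\bM$ the mass, and $|T|$ the varifold of $T$. The current of an oriented hypersurface is $[\Sigma]$, and its varifold is $|\Sigma|$. On varifolds, $\bF$ is the usual metric for weak convergence. On cycles, $\bF(S,T)$ is the flat distance plus $\bF(|S|,|T|)$.

We use freely the following results from \cite{Simon83}: the monotonicity formula, Allard's compactness and regularity theorems, the constancy theorems, the Federer--Fleming compactness theorem, and the regularity of minimizing currents of codimension one. We quote two further general theorems.

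\begin{Thm}[{\cite[Theorem 5]{White10}}]\label{Thm_MaxPrin}
Let $V$ be an integral $n$-varifold in a Riemannian $(n+1)$-manifold, with generalized mean curvature $|\vec H_V|\leq\Lambda$ near $x\in\spt V$. Let $h$ be smooth near $x$, with $\nabla h(x)\neq0$. If $h|_{\spt V}$ has a local maximum at $x$, then $H[h](x)\leq\Lambda$.
\end{Thm}

We need this in a conformal metric $f^{2/n}g$, in which the mass of $V$ is $\int f\,d\|V\|$. If
\begin{equation}\label{Eq_Drift}
\vec H_V=(\nabla\log f)^\perp+Z,
\end{equation}
then the mean curvature of $V$ in $f^{2/n}g$ has length $f^{-1/n}|Z|$. In particular $Z=0$ means that $V$ is stationary in that metric. The level sets of $h$ have mean curvature $f^{-1/n}(H[h]+\langle\nabla\log f,\nabla h\rangle/|\nabla h|)$ in $f^{2/n}g$. Hence, if $|Z|\leq\Lambda$ near the maximum point $x$,
\begin{equation}\label{Eq_MaxPrin}
H[h]+\langle\nabla\log f,\nabla h\rangle/|\nabla h|\leq\Lambda\quad\text{at }x.
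\end{equation}

\begin{Thm}[Almgren--Pitts, Schoen--Simon]\label{Thm_MinMax}
Let $M$ be a closed oriented Riemannian $(n+1)$-manifold, $D\subset\RR^I$ a closed cube with $I\geq1$, and $\Phi_0:D\to\cZ_n(M)$ an $\bF$-continuous map. Let $\Pi$ be the set of sequences of $\bF$-continuous maps $\Phi_i:D\to\cZ_n(M)$ with $\sup_{\partial D}\bF(\Phi_i,\Phi_0)\to0$. Suppose
\[
\bL:=\inf_{\{\Phi_i\}\in\Pi}\ \limsup_{i\to\infty}\ \max_D\bM(\Phi_i)>\max_{\partial D}\bM(\Phi_0).
\]
Then there is a stationary integral varifold of mass $\bL$ whose support is the closure of a locally stable minimal hypersurface with optimal regularity.
\end{Thm}

See \cite[Theorem 4.10]{Pitts81} and \cite[Section 7]{SchoenSimon81}, and \cite{MarquesNeves14,MarquesNeves16} for continuous families with prescribed boundary values. The formulation above is that of \cite[Theorem 1.1]{Wang22} in the classical case where there is no boundary, and so no obstacle. The theory gives stability in small punctured balls, and a cut-off removes the puncture.

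\subsection{Geometry of hypercones}

Let $\bC\subset\RR^{n+1}$ be a minimal hypercone with smooth link $S$. The link is connected by Frankel's theorem, so the complement of $\bC$ has two components $E_\pm$. Let the normal $\nu$ point into $E_+$. With $r=|x|$, the Jacobi operator is
\[
L_\bC=\partial_r^2+\frac{n-1}{r}\partial_r+\frac1{r^2}(\Delta_S+|A_S|^2).
\]
Let $\mu_1\leq0$ be the first eigenvalue of $-(\Delta_S+|A_S|^2)$, with eigenfunction $w>0$. The cone is \textbf{strictly stable} if $\mu_1>-(n-2)^2/4$. In that case $\gamma^2+(n-2)\gamma=\mu_1$ has roots
\[
\gamma^-<-\tfrac{n-2}{2}<\gamma^+\leq0 .
\]

\begin{Thm}[{\cite[Theorems 2.1 and 3.2]{HardtSimon85}}]\label{Thm_HS}
Suppose $\bC$ is area-minimizing and strictly stable. Each $E_\pm$ contains a smooth minimal hypersurface $\Gamma_\pm$, properly embedded in $\RR^{n+1}$, which meets every ray in $E_\pm$ once and transversally. Near infinity, $\Gamma_\pm$ is the normal graph over $\bC$ of a function $u_\pm$. The cone is \textbf{strictly minimizing} if and only if
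\begin{equation}\label{Eq_HS}
\pm u_\pm=(c_\pm+o(1))\,r^{\gamma^+}w\quad\text{as }r\to\infty,\qquad c_\pm>0 .
\end{equation}
\end{Thm}

Condition \eqref{Eq_HS} is also the definition adopted in \cite{Wang20}.

\subsection{The hypersurface near its singular points}\label{Subsec_Cone}

By \cite[Theorem 5]{Simon83Asym}, the tangent cone $\bC_p$ at $p\in\cS$ is unique. Moreover, in normal coordinates at $p$, $\Sigma$ is the graph over $\bC_p$ of a function $u$ with $r^{i-1}|\nabla^iu|\to0$ as $r\to0$, for every $i\geq0$. In particular $\cS$ is finite. Extend $u\nu$ off the cone using a $0$-homogeneous cut-off, and add it to the identity map. This gives a bi-Lipschitz chart $\Theta_p$ centered at $p$, smooth away from $0$, which maps $\bC_p$ to $\Sigma$ and satisfies
\begin{equation}\label{Eq_Chart}
g_r:=r^{-2}\,\Theta_p(r\,\cdot)^*g\to g_{\mathrm{Eucl}}\quad\text{in }C^\infty_{loc}(\RR^{n+1}\setminus\{0\})\text{ as }r\to0.
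\end{equation}

Since the links are connected, the finitely many components of $\Sigma$ have disjoint closures, and each satisfies the hypotheses of theorem \ref{Thm_Main}. They can be treated separately, so \emph{we assume from now on that $\Sigma$ is connected}. Then $\Sigma\cap\{\rho>r\}$ is connected for small $r$. By the constancy theorems, an integral cycle or a stationary integral varifold supported in $\overline\Sigma$ is an integer multiple of $[\Sigma]$ or of $|\Sigma|$, respectively.

By \eqref{Eq_Chart}, Fermi coordinates $(x,t)\mapsto\exp_x(t\nu)$ are defined for $|t|<c\rho(x)$, with $d=|t|$, and have uniformly bounded geometry at the scale $\rho(x)$. The area of a normal graph is $\int F(x,u,\nabla u)$, where, for $|t|/\rho+|\xi|$ small,
\begin{equation}\label{Eq_Area}
F(x,t,\xi)=1+\tfrac12(|\xi|^2-qt^2)+O\big((|t|/\rho+|\xi|)^3\big).
\end{equation}
Here $q:=|A_\Sigma|^2+Ric(\nu,\nu)$ satisfies $|q|\leq C\rho^{-2}$.

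\subsection{The second variation}

Let $L:=\Delta_\Sigma+q$ and $Q(v,\zeta):=\int_\Sigma\nabla v\cdot\nabla\zeta-qv\zeta$, and write $Q(v):=Q(v,v)$. As in \cite{Wang20}, $\Sigma$ is \textbf{nondegenerate} if $Lv=0$ has no nonzero solution in the completion of $C_c^\infty(\Sigma)$ under the norm $(Q(v)+C\|v\|_{L^2}^2)^{1/2}$, with $C$ large. Put
\[
W:=\Big\{v\in W^{1,2}_{loc}(\Sigma):\ \|v\|_W^2:=\int_\Sigma|\nabla v|^2+\rho^{-2}v^2<\infty\Big\}.
\]
Cutting off near $\cS$ shows that $C_c^\infty(\Sigma)$ is dense in $W$. Clearly $Q$ is continuous on $W$.

\begin{Lem}\label{Lem_Linear}
The only solution of $Lv=0$ in $W$ is $v=0$. Moreover, there are $I\geq0$ and $\varphi_1,\dots,\varphi_I\in C_c^\infty(\Sigma)$ with $Q(\varphi_i,\varphi_l)=-\delta_{il}$ such that the map $a:W\to\RR^I$, $a_i(v):=\int_\Sigma vL\varphi_i$, satisfies
\begin{equation}\label{Eq_Positive}
\tfrac12Q(v)+|a(v)|^2>0\qquad\text{for all }v\in W\setminus\{0\}.
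\end{equation}
\end{Lem}

\begin{proof}
For compactly supported $v$ on a cone $\bC_p\setminus\{0\}$, the one-dimensional Hardy inequality gives
\[
\int|\nabla v|^2-|A|^2v^2\geq\int(\partial_rv)^2+\mu_1r^{-2}v^2\geq\Big(\mu_1+\frac{(n-2)^2}4\Big)\int r^{-2}v^2 .
\]
The last constant is positive and $|A|\leq C/r$, so the left side also controls $\int|\nabla v|^2$. By \eqref{Eq_Chart}, $Q(v)\geq c\|v\|_W^2$ for $v$ supported near $\cS$. Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported near $\cS$ and $\chi_2$ away from $\cS$. The identity $Q(v)=\sum_i\big(Q(\chi_iv)-\int|\nabla\chi_i|^2v^2\big)$ yields a compact smooth domain $K\subset\Sigma$ with
\begin{equation}\label{Eq_Garding}
c\|v\|_W^2\leq Q(v)+C\int_Kv^2\qquad\text{for all }v\in W.
\end{equation}
So the completion in the definition of nondegeneracy is $W$, which proves the first statement.

By \eqref{Eq_Garding} and Rellich's theorem on $K$, the subspaces of $C_c^\infty(\Sigma)$ on which $Q$ is negative definite have bounded dimension. Choose one of maximal dimension, with a basis satisfying $Q(\varphi_i,\varphi_l)=-\delta_{il}$. By maximality and density, $Q\geq0$ on its $Q$-orthogonal complement in $W$. Since $a_i(v)=-Q(v,\varphi_i)$, we get
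\[
Q(v)+|a(v)|^2=Q\Big(v-\sum_ia_i(v)\varphi_i\Big)\geq0 .
\]
If \eqref{Eq_Positive} fails for $v$, it follows that $a(v)=0$ and $Q(v)=0$. Then $v$ minimizes $Q+|a|^2$, and the Euler--Lagrange equation is $Lv=0$. Hence $v=0$.
\end{proof}

\section{A mean convex barrier}\label{Sec_Barrier}

By strict stability, we can fix $k\in(1,n/2)$ with $k>1-\gamma^+(\bC_p)$ for every $p\in\cS$. This section is devoted to the following statement.

\begin{Prop}\label{Prop_Barrier}
There are $\tau>0$ and a Lipschitz function $h:M\to[0,\infty)$ such that
\begin{enumerate}
\item[(1)] $h$ vanishes exactly on $\overline\Sigma$, is smooth elsewhere, and $\rho^{k-1}d\leq Ch$;
\item[(2)] near $\Sigma$ we have $h=|\tilde h|$, where $\tilde h$ is smooth and $b:=\partial_\nu\tilde h>0$ on $\Sigma$;
\item[(3)] $\nabla h\neq0$ and $H[h]>0$ in $B_\tau(\cS)\setminus\overline\Sigma$.
\end{enumerate}
\end{Prop}

We treat the cone first.

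\begin{Lem}\label{Lem_Cone}
Let $\bC=\bC_p$. There is a smooth $k$-homogeneous function $h_\bC$ on $\RR^{n+1}\setminus\{0\}$, without critical points and with $\pm h_\bC>0$ in $E_\pm$, such that $H[h_\bC]/h_\bC$ extends to a smooth positive function on $\RR^{n+1}\setminus\{0\}$.
\end{Lem}

\begin{proof}
\textbf{Step 1 (Near the cone).} Let $\phi:=r^{1-k}w$. Since $\gamma^-<1-k<\gamma^+$,
\[
L_\bC\phi=(1-k-\gamma^+)(1-k-\gamma^-)\,r^{-2}\phi<0 .
\]
On a conical neighborhood of $\bC\setminus\{0\}$, define the $k$-homogeneous function $h_1(y+t\nu(y)):=t/\phi(y)$. The level set $\{h_1=\sigma\}$ is the graph of $\sigma\phi$, so its mean curvature is $-\sigma L_\bC\phi+O(\sigma^2)$, locally uniformly. Thus $H[h_1]/h_1$ is smooth and positive on a smaller conical neighborhood. It remains to extend $h_1$ to $E_+$; the side $E_-$ is handled in the same way.

\textbf{Step 2 (Away from the cone).} For $x\in E_+$, let $s(x)$ be the spherical distance from $x/|x|$ to $S$. Let $h_2$ be the $k$-homogeneous function on $E_+$ that equals $1$ on $\Gamma_+$. By \eqref{Eq_HS}, along the end of $\Gamma_+$ we have $h_1\geq cr^{\gamma^++k-1}\to\infty$. Therefore $h_1/h_2\to\infty$ uniformly as $s\to0$.

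Fix $s_0>0$ so that step 1 applies on $\{s\leq s_0\}$. After multiplying $h_2$ by a constant, we can find $s_1\in(0,s_0)$ with
\begin{equation}\label{Eq_Cross}
h_2>h_1\ \text{ on }\{s=s_0\},\qquad h_1>h_2\ \text{ on }\{s=s_1\}.
\end{equation}
Orient the minimal hypersurface $\{h_2=1\}$ by $\nabla h_2$. Replace its compact portion in $\{s\geq s_1/2\}$ by the normal graph of $-\sigma|x|^2$, with $\sigma>0$ small. This is still a radial graph. As $\Delta|x|^2=2n$ on a minimal hypersurface, its mean curvature is
\[
\sigma\big(2n+|A|^2|x|^2\big)+O(\sigma^2)>0 .
\]
Redefine $h_2$ on $\{s\geq s_1\}$ as the $k$-homogeneous function equal to $1$ on this graph. Now $H[h_2]>0$ on $\{s\geq s_1\}$, and \eqref{Eq_Cross} still holds.

\textbf{Step 3 (Smoothing the maximum).} Let $\theta:\RR\to\RR$ be smooth, with $\theta(t)=\max\{t,0\}$ for $|t|\geq1$ and $\theta''>0$ on $(-1,1)$. On $\{s_1\leq s\leq s_0\}$, put
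\[
G_i:=\log h_i,\qquad G:=G_2+\varepsilon\,\theta\big((G_1-G_2)/\varepsilon\big).
\]
Then $e^G$ is $k$-homogeneous. For small $\varepsilon$, by \eqref{Eq_Cross}, it joins $h_1$ on $\{s\leq s_1\}$ smoothly to $h_2$ on $\{s\geq s_0\}$. We only have to check that $H[G]>0$ where $|x|=1$. The constants below do not depend on $\varepsilon$.

Write $Y:=\nabla G_1-\nabla G_2$ and $\lambda:=\theta'\in[0,1]$. Then
\[
\nabla G=\lambda\nabla G_1+(1-\lambda)\nabla G_2,\qquad
\nabla^2G=\lambda\nabla^2G_1+(1-\lambda)\nabla^2G_2+\varepsilon^{-1}\theta''\,Y\otimes Y .
\]
Homogeneity gives $x\cdot\nabla G=k$ and $x\cdot Y=0$. So $k\leq|\nabla G|\leq C$, and the projection of $Y$ to the plane $T:=(\nabla G)^\perp$ has length at least $c|Y|$. The plane $T$ is within $C(1-\lambda)|Y|$ of $(\nabla G_1)^\perp$, and within $C\lambda|Y|$ of $(\nabla G_2)^\perp$. Since $H[G_i]\geq c$,
\[
|\nabla G|\,H[G]=\tr_T\nabla^2G\geq c-C\lambda(1-\lambda)|Y|+c\,\varepsilon^{-1}\theta''|Y|^2 .
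\]
Wherever $C\lambda(1-\lambda)|Y|\geq c$, the three quantities $|Y|$, $\lambda$, $1-\lambda$ have a fixed positive lower bound, and hence so does $\theta''$. The right side is therefore positive everywhere once $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of proposition \ref{Prop_Barrier}.]
Let $p\in\cS$, and orient $\bC=\bC_p$ consistently with $\Sigma$. The cone is minimal for each metric $g_r$ in \eqref{Eq_Chart}. So $H^{g_r}[h_\bC]$ vanishes on $\bC$, and it converges to $H[h_\bC]$ in $C^1$ near the unit sphere. Hence $H^{g_r}[h_\bC]/h_\bC\to H[h_\bC]/h_\bC>0$ uniformly on that sphere. By scaling, $|h_\bC\circ\Theta_p^{-1}|$ satisfies (3) near $p$. It also satisfies (1) and (2) there, because $k>1$ and $|h_\bC(x)|\geq c|x|^{k-1}\dist(x,\bC)$.

Outside small balls around $\cS$, take a function that equals $d$ near $\Sigma$ and is smooth and positive off $\Sigma$. Glue these functions by a partition of unity. This preserves (1) and (2), and (3) holds for small $\tau$.
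\end{proof}

We fix $h$, and decrease $\tau$ so that $B_{2\tau}(\cS)$ misses the supports of the $\varphi_i$. Since $H[\tilde h]=0$ on $\Sigma$, property (2) and compactness give
\begin{equation}\label{Eq_Outside}
|\nabla h|\geq c,\qquad |H[h]|\leq Ch\qquad\text{on }\{0<h\leq c\}\setminus B_\tau(\cS).
\end{equation}

\section{Blow-up in the localizing metrics}\label{Sec_Blowup}

Let $\beta$ be a smooth even function, nondecreasing on $[0,\infty)$, with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. For $\kappa\geq0$, define $\Psi_\kappa(t):=\kappa^2t^4\beta(\kappa t)$. It is smooth in $(\kappa,t)$, and
\begin{equation}\label{Eq_Super}
t\Psi_\kappa'(t)\geq4\Psi_\kappa(t)\geq0 .
\end{equation}
For $\eta>0$, set
\[
f_\eta:=1+\Psi_{1/\eta}(h),\qquad g_\eta:=f_\eta^{2/n}g,\qquad \bM_\eta(V):=\int f_\eta\,d\|V\| .
\]
The metric $g_\eta$ is smooth on $M$, agrees with $g$ on $\{h\leq\eta\}$, and has mass functional $\bM_\eta$. For every $m>0$,
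\begin{equation}\label{Eq_Scale}
f_\eta=1+m^2\,\Psi_{m/\eta}(h/m).
\end{equation}
The nonlinear analysis needed for theorem \ref{Thm_Main} is contained in the next result.

\begin{Thm}\label{Thm_Blowup}
Let $\eta_j\to0$ and $f_j:=f_{\eta_j}$. Let $V_j\neq|\Sigma|$ be nonzero integral $n$-varifolds with $\bM_{\eta_j}(V_j)\leq\cA$, and put $m_j:=\max_{\spt V_j}h$. Suppose that $V_j$ has generalized mean curvature
\[
\vec H_j=(\nabla\log f_j)^\perp+Z_j,\qquad\text{where }|Z_j|\leq Cm_j\text{ and }Z_j=0\text{ in }B_\tau(\cS).
\]
Then $m_j>0$, and along a subsequence there are $\kappa\geq0$ and $v\in W\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(1)] On each compact subset of $M\setminus\cS$, $V_j$ eventually agrees with a multiplicity one graph $|\graph u_j|$ over $\Sigma$, and $u_j/m_j\to v$ in $C^1_{loc}(\Sigma)$.
\item[(2)] $\displaystyle m_j^{-2}\big(\bM_{\eta_j}(V_j)-\cA\big)\to\tfrac12Q(v)+\int_\Sigma\Psi_\kappa(bv)$.
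\item[(3)] If $Z_j=0$ for all $j$, then $\displaystyle Q(v,\zeta)=-\int_\Sigma b\,\Psi_\kappa'(bv)\,\zeta$ for all $\zeta\in W$.
\end{enumerate}
\end{Thm}

\begin{proof}
If $m_j=0$, then $V_j$ is stationary and supported in $\overline\Sigma$, so the mass bound forces $V_j=|\Sigma|$. Thus $m_j>0$. Choose $x_j\in\spt V_j$ with $h(x_j)=m_j$.

\textbf{Step 1 ($m_j\to0$).} Suppose $m_j\geq2\varepsilon>0$ along a subsequence. A ball of fixed radius around $x_j$ lies in $\{h\geq\varepsilon\}$. For large $j$ we have $f_j=1+\eta_j^{-2}h^4$ on this ball. There $|\nabla\log f_j|\leq4|\nabla h|/h\leq C/\varepsilon$, so $\vec H_j$ is uniformly bounded. By monotonicity, the ball has $\|V_j\|$-measure at least $c(\varepsilon)>0$. Then $\bM_{\eta_j}(V_j)\geq c(\varepsilon)\varepsilon^4\eta_j^{-2}\to\infty$, a contradiction.

\textbf{Step 2 (The maximum principle).} We apply \eqref{Eq_MaxPrin} at $x_j$, noting that $\langle\nabla f_j,\nabla h\rangle\geq0$. If $x_j\in B_\tau(\cS)$, we obtain $H[h](x_j)\leq0$, contrary to proposition \ref{Prop_Barrier}. Hence
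\begin{equation}\label{Eq_Away}
x_j\notin B_\tau(\cS).
\end{equation}
Whenever $m_j\geq2\eta_j$, \eqref{Eq_MaxPrin} and \eqref{Eq_Outside} now give
\[
\frac{4m_j^3}{\eta_j^2+m_j^4}\leq Cm_j .
\]
Since $m_j\to0$, it follows that $m_j\leq C\eta_j$. So we may assume that $\kappa_j:=m_j/\eta_j\to\kappa<\infty$. By \eqref{Eq_Scale} and proposition \ref{Prop_Barrier} (1), on $\spt V_j\setminus\cS$ we have
\begin{equation}\label{Eq_Height}
0\leq f_j-1\leq Cm_j^2,\qquad|\vec H_j|\leq Cm_j,\qquad d\leq Cm_j\rho^{1-k}.
\end{equation}
By Allard's compactness theorem, a subsequence of $V_j$ converges to a stationary integral varifold supported in $\overline\Sigma$. The limit is nonzero by monotonicity, and its mass is at most $\cA$. Therefore $V_j\to|\Sigma|$.

\textbf{Step 3 (Graphs).} As $k<n/2$, we can take $r_j:=m_j^\vartheta$ with $2/n<\vartheta<1/k$. Then
\begin{equation}\label{Eq_Radius}
m_jr_j^{-k}\to0,\qquad r_j^n=o(m_j^2).
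\end{equation}

\noindent\textbf{Claim}: For large $j$ and every $y\in\spt V_j$ with $\rho(y)\geq r_j/2$, the restriction of $V_j$ to $B_{\rho(y)/2}(y)$ is a multiplicity one graph over $\Sigma$. Its $C^{1,1/2}$ norm, measured at the scale $\rho(y)$, tends to $0$ uniformly in $y$.

\noindent\textbf{Proof of the claim}: It suffices to verify this along a subsequence of an arbitrary sequence $y_j$ of such points. If $\rho(y_j)$ stays away from $0$, apply Allard's regularity theorem to $V_j\to|\Sigma|$. Otherwise we may assume $y_j\to p\in\cS$, and we dilate about $p$ by $1/\rho(y_j)$. Then $\Sigma$ converges to $\bC_p$, smoothly away from $0$. By monotonicity and compactness, $V_j$ subconverges to a nonzero stationary integral varifold. This limit is supported in $\bC_p$, by \eqref{Eq_Height} and \eqref{Eq_Radius}, so it equals $\ell|\bC_p|$ for an integer $\ell\geq1$. Monotonicity at $p$ and $V_j\to|\Sigma|$ bound its density ratios by the density of $\Sigma$ at $p$. Hence $\ell=1$, and Allard's regularity theorem applies again. This proves the claim.

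\smallskip
Let $\Sigma_j:=\Sigma\cap\{\rho>r_j\}$. The points of $\Sigma_j$ covered by these local graphs form a nonempty, open and closed subset, so all of $\Sigma_j$ is covered. Thus $V_j$ is the sum of $|\graph u_j|$, for a function $u_j$ on $\Sigma_j$, and a varifold supported in $\{\rho\leq2r_j\}$. By the claim, $u_j$ extends to $\Sigma\cap B_{\rho(x)/4}(x)$ for each $x\in\Sigma_j$.

Testing the first variation with $\zeta(x)\partial_t$, for $\zeta$ compactly supported, gives
\begin{equation}\label{Eq_Weak}
\int F_\xi(x,u_j,\nabla u_j)\cdot\nabla\zeta+F_t(x,u_j,\nabla u_j)\,\zeta=-\int\langle\vec H_j,\partial_t\rangle\,\zeta\,F(x,u_j,\nabla u_j).
\end{equation}
Both $F_\xi$ and $F_t$ vanish at $(t,\xi)=(0,0)$. So \eqref{Eq_Weak} can be read as a linear equation for $u_j$ in divergence form. At the scale $\rho(x)$ it is uniformly elliptic, with coefficients uniformly bounded in $C^{1/2}$. The interior estimate \cite[Theorem 8.32]{GilbargTrudinger} and \eqref{Eq_Height} yield
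\begin{equation}\label{Eq_Grad}
\rho^{-1}|u_j|+|\nabla u_j|\leq Cm_j\rho^{-k}\qquad\text{on }\Sigma_j,
\end{equation}
together with uniform local $C^{1,1/2}$ bounds for $u_j/m_j$. A subsequence of $u_j/m_j$ converges in $C^1_{loc}(\Sigma)$ to some $v$. We have $v\in W$, because $2k<n$ makes $\rho^{-2k}$ integrable on $\Sigma$. Finally, $d(x_j)\geq cm_j$ since $h$ is Lipschitz, and so $v\neq0$ by \eqref{Eq_Away}. This proves (1).

\textbf{Step 4 (Passing to the limit).} Along the graphs, $|\tilde h|/m_j\leq1$ and $\tilde h/m_j\to bv$ locally uniformly. By monotonicity, the parts of $V_j$ and of $\Sigma$ in $\{\rho\leq2r_j\}$ have mass $O(r_j^n)=o(m_j^2)$. Writing $F_j:=F(x,u_j,\nabla u_j)$ and using \eqref{Eq_Scale},
\[
\frac{\bM_{\eta_j}(V_j)-\cA}{m_j^2}=\int_{\Sigma_j}\frac{F_j-1}{m_j^2}+\int_{\Sigma_j}\Psi_{\kappa_j}(h/m_j)\,F_j+o(1).
\]
By \eqref{Eq_Area} and \eqref{Eq_Grad}, the first integrand is bounded by $C\rho^{-2k}$ and converges pointwise to $\frac12(|\nabla v|^2-qv^2)$. The second is bounded and converges to $\Psi_\kappa(bv)$. Dominated convergence gives (2).

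If $Z_j=0$, then \eqref{Eq_Scale} shows that $\vec H_j/m_j\to\Psi_\kappa'(bv)\,b\,\nu$ locally uniformly. Dividing \eqref{Eq_Weak} by $m_j$, we obtain (3) for $\zeta\in C_c^\infty(\Sigma)$. Since $b\Psi'_\kappa(bv)$ is bounded, the identity extends to $W$ by density.
\end{proof}

\section{Rigidity and a minimizing property}\label{Sec_Rigid}

Fix a smooth $n$-form $\omega_0$ on $M$ with $[\Sigma](\omega_0)=1$. For $1\leq i\leq I$, define in Fermi coordinates
\[
\omega_i:=\chi(t)\,t\,(L\varphi_i)(x)\,dvol_\Sigma(x),
\]
where $\chi$ is a cut-off equal to $1$ near $t=0$. We take its support so small that $\omega_i$ is a smooth form on $M$ which vanishes in $B_\tau(\cS)$ and satisfies $|\omega_i|\leq Ch$. For $T\in\cZ_n(M)$, let $P(T):=(T(\omega_1),\dots,T(\omega_I))$, with $P=0$ if $I=0$. Then
\begin{equation}\label{Eq_P}
|P(T)|\leq C\,\bM(T)\max_{\spt T}h,\qquad P([\graph u])=a(u)\quad\text{for small }u .
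\end{equation}

\begin{Thm}\label{Thm_Rigid}
The following hold for all sufficiently small $\eta>0$.
\begin{enumerate}
\item[(1)] The only $g_\eta$-stationary integral $n$-varifold $V$ in $M$ with $\bM_\eta(V)=\cA$ is $|\Sigma|$.
\item[(2)] No $T\in\cZ_n(M)$ with $\bM_\eta(T)\leq2\cA$ has $T(\omega_0)=1/2$.
\item[(3)] Every $T\in\cZ_n(M)$ with $T(\omega_0)\geq1/2$ satisfies $\bM_\eta(T)+|P(T)|^2\geq\cA$.
\end{enumerate}
\end{Thm}

\begin{proof}
In each case, suppose the statement fails along a sequence $\eta_j\to0$.

(1) Apply theorem \ref{Thm_Blowup}, with $Z_j=0$, to the counterexamples. Its conclusion (2), its conclusion (3) with $\zeta=v$, and \eqref{Eq_Super} give
\[
2\int_\Sigma\Psi_\kappa(bv)=-Q(v)=\int_\Sigma bv\,\Psi_\kappa'(bv)\geq4\int_\Sigma\Psi_\kappa(bv).
\]
So $\Psi_\kappa(bv)\equiv0$. The zeros of $\Psi_\kappa$ are minimum points, hence $\Psi_\kappa'(bv)\equiv0$ as well. Thus $v\in W\setminus\{0\}$ solves $Lv=0$, contradicting lemma \ref{Lem_Linear}.

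(2) The counterexamples subconverge to an integral cycle $T$ with $T(\omega_0)=1/2$. Since $f_{\eta_j}\to\infty$ locally uniformly off $\overline\Sigma$, this cycle is supported in $\overline\Sigma$. So $T$ is an integer multiple of $[\Sigma]$, and $T(\omega_0)$ is an integer, a contradiction.

(3) By Federer--Fleming compactness, $\bM_{\eta_j}+|P|^2$ has a minimizer $T_j$ among cycles with $T(\omega_0)\geq1/2$. By assumption, its value is less than $\cA$. In particular $|T_j|$ is nonzero and differs from $|\Sigma|$. By (2) we have $T_j(\omega_0)>1/2$, so $T_j$ is critical under the flow of every vector field $X$. As $T_j$ is a cycle, the derivative of $T_j(\omega_i)$ along that flow is $T_j(\iota_Xd\omega_i)$. Hence
\[
\int\big(f_j\dv_{T_j}X+\langle\nabla f_j,X\rangle\big)\,d\|T_j\|=-2\sum_{i=1}^IT_j(\omega_i)\,T_j(\iota_Xd\omega_i).
\]
Replacing $X$ by $X/f_j$, we see that $|T_j|$ satisfies \eqref{Eq_Drift}, where $Z_j$ vanishes in $B_\tau(\cS)$. By \eqref{Eq_P}, $|Z_j|\leq C|P(T_j)|\leq Cm_j$. So theorem \ref{Thm_Blowup} applies to $V_j=|T_j|$.

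Over a connected relatively compact domain of $\Sigma$ containing the supports of the $\varphi_i$, the constancy theorem gives $T_j=\pm[\graph u_j]$. Thus $|P(T_j)|/m_j\to|a(v)|$, and
\[
0\geq\lim_{j\to\infty}\frac{\bM_{\eta_j}(T_j)+|P(T_j)|^2-\cA}{m_j^2}=\tfrac12Q(v)+\int_\Sigma\Psi_\kappa(bv)+|a(v)|^2 .
\]
This contradicts \eqref{Eq_Positive}.
\end{proof}

\section{Proof of the deformation theorem}\label{Sec_Proof}

\begin{proof}[Proof of theorem \ref{Thm_Main}.]
Fix $\eta$ as in theorem \ref{Thm_Rigid}. Let $g_j$ be any sequence of smooth metrics converging to $g$ in $C^4$. It suffices to produce, for all large $j$, locally stable $g_j$-minimal hypersurfaces with optimal regularity that converge to $\Sigma$ in $\bF$ and in Hausdorff distance. Put $\tilde g_j:=f_\eta^{2/n}g_j$, so that $\tilde g_j\to g_\eta$ in $C^4$.

\smallskip
\noindent\textbf{Claim}: For large $j$, there are $\tilde g_j$-stationary integral varifolds $V_j$ whose masses tend to $\cA$, and whose supports are closures of locally stable $\tilde g_j$-minimal hypersurfaces $\Sigma'_j$ with optimal regularity.

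\smallskip
\noindent\textbf{Proof of the claim}: Suppose first that $I=0$. Let $T_j$ minimize the $\tilde g_j$-mass among cycles with $T(\omega_0)\geq1/2$. By theorem \ref{Thm_Rigid} (3) and comparison with $[\Sigma]$, the masses tend to $\cA$. By theorem \ref{Thm_Rigid} (2), $T_j(\omega_0)>1/2$ for large $j$. A cycle $R$ supported in a small ball of radius $r$ has $|R(\omega_0)|\leq Cr\bM(R)$. Therefore $T_j$ is mass-minimizing in all sufficiently small balls, and $V_j:=|T_j|$ has the required properties.

Now let $I\geq1$. On the cube $D:=[-\sigma,\sigma]^I$, define
\[
\Phi_0(z):=\Big[\graph\Big(\sum_iz_i\varphi_i\Big)\Big].
\]
For small $\sigma>0$ these graphs lie in $\{h<\eta\}$. By \eqref{Eq_Area}, \eqref{Eq_P} and lemma \ref{Lem_Linear},
\[
\bM_\eta(\Phi_0(z))\leq\cA-|z|^2/4,\qquad P(\Phi_0(z))=z,\qquad\Phi_0(z)(\omega_0)>3/4 .
\]
Let $\Pi$ be the class in theorem \ref{Thm_MinMax}; it does not depend on the metric. Its $g_\eta$-width is at most $\cA$, and we show that equality holds.

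Otherwise there is an $\bF$-continuous map $\Phi$ with $\bM_\eta(\Phi)<\cA$ on $D$, whose boundary values are as close as we like to those of $\Phi_0$. The continuous function $\Phi(z)(\omega_0)$ exceeds $1/2$ on $\partial D$. By theorem \ref{Thm_Rigid} (2), it exceeds $1/2$ on all of $D$. The map $P\circ\Phi$ is close to the identity on $\partial D$, so by degree theory it vanishes at some $z\in D$. Theorem \ref{Thm_Rigid} (3) then gives $\bM_\eta(\Phi(z))\geq\cA$, a contradiction.

The ratio of $\tilde g_j$-mass to $g_\eta$-mass tends to $1$, uniformly over all cycles. So the $\tilde g_j$-widths of $\Pi$ tend to $\cA$. On the other hand, the $\tilde g_j$-masses of $\Phi_0|_{\partial D}$ are at most $\cA-\sigma^2/8$ for large $j$. Theorem \ref{Thm_MinMax}, applied in $(M,\tilde g_j)$, proves the claim.

\smallskip
By Allard's compactness theorem, every subsequence of $V_j$ has a further subsequence converging to a $g_\eta$-stationary integral varifold of mass $\cA$. Theorem \ref{Thm_Rigid} (1) identifies the limit, so $V_j\to|\Sigma|$. By monotonicity, $\spt V_j\to\overline\Sigma$ in Hausdorff distance. For large $j$ the support therefore lies in the open set $\{h<\eta\}$, where $\tilde g_j=g_j$. Thus $\Sigma_j'$ is minimal and locally stable for $g_j$.

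By Allard's regularity theorem, outside any fixed neighborhood of $\cS$, $V_j$ is eventually a multiplicity one graph converging smoothly enough, namely in $C^1$, to $\Sigma$. Moreover $\|V_j\|(B_r(\cS))\leq Cr^n$. Hence $|\Sigma_j'|\to|\Sigma|$.

Finally, in a small fixed ball around each $p\in\cS$, $\Sigma_j'$ is a cycle mod $2$. So it bounds a set there and is orientable. Its overlap with the graphical part is connected, because the link of $\bC_p$ is connected. Thus $\Sigma'_j$ has an orientation extending that of the graph. With this orientation, the cycles $[\Sigma_j']$ converge to $[\Sigma]$ weakly with bounded mass, and hence in the flat norm. So $\bF([\Sigma_j'],[\Sigma])\to0$ as well.
\end{proof}

\begin{Rem}
Strict minimality was used only in step 2 of lemma \ref{Lem_Cone}. Strict stability was used only in lemma \ref{Lem_Linear} and in the choice of $k$. We have not reproved the other results of \cite{Wang20}, such as generic smoothness or the stable case without assumption (3). Nor does the argument address the uniqueness of $\Sigma'$, which is problem (P4.1) there.
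\end{Rem}

\end{document}
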